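\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\title[On string functions and exact formulas]{On string functions of admissible representations,\\ meromorphic Jacobi forms, and\\ exact formulas of Rademacher type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cb}{c_{\mathrm b}}
\newcommand{\cg}{c_{\mathrm g}}
\newcommand{\cQ}{\mathcal{Q}}

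\begin{document}


\begin{abstract}
The string functions of an integrable representation of an affine Kac--Moody algebra are modular forms, so its weight multiplicities are given by convergent series of Rademacher type. For the admissible representations of Kac and Wakimoto the characters have poles, and the string functions are in general not modular. We prove an exact formula for their weight multiplicities, in every rank and at levels of both signs. It is a case of a general theorem: the Fourier coefficients, in any chamber, of a meromorphic Jacobi form with poles along torsion hyperplanes are given by Rademacher's series averaged over spectral flow. The number of elliptic variables, the signature of the index, and the orders of the poles are arbitrary. The weight must be at most half the rank of the index, with singular coefficients excluded in the case of equality, and both restrictions are sharp. No modular completion is used. We also obtain exact formulas for branching coefficients, for Hecke-type sums of any signature multiplied by modular forms to total weight at most zero, and for Vafa--Witten invariants of the projective plane in every rank.
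\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Kac and Peterson \cite{KP84} proved that the string functions of integrable highest weight modules over affine Kac--Moody algebras are modular forms, and they deduced the asymptotic growth of weight multiplicities. Kac and Wakimoto \cite{KW88adv} studied branching coefficients in the same way. Modularity gives more than asymptotics. By the work of Rademacher and Zuckerman \cite{RZ,Zuc}, every such weight multiplicity is the sum of a convergent series of Kloosterman sums and Bessel functions.

The admissible modules of Kac and Wakimoto \cite{KW88pnas} still have modular characters, and their string functions are, up to a power of the eta-function, the characters of generalized parafermionic theories \cite{ACT}. However, these characters have poles, and modularity does not pass to their Fourier coefficients. Borozenets and Mortenson \cite{BM1,BM2} took up the problem of calculating admissible string functions and branching coefficients. For $A_1^{(1)}$ they found false theta functions at negative levels and Ramanujan's mock theta functions at several positive levels; see also Konenkov and Mortenson \cite{KM1,KM2}. In higher rank, functions of higher depth appear \cite{BKMZ}.

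The method of \cite{BM2} is the polar-finite decomposition of Zwegers \cite{Zw} and of Dabholkar, Murthy, and Zagier \cite{DMZ}, which removes the poles from the character. We keep the poles and apply the circle method to the character itself. The result is one formula that covers the modular, mock, and false cases in all ranks. Its proof uses no representation theory, so it applies to meromorphic Jacobi forms in general.

In Section \ref{subsection:characters} we recall admissible characters. In Section \ref{subsection:Jacobi} we define meromorphic Jacobi forms and their chambers. In Section \ref{subsection:earlier} we review the known exact formulas for non-modular $q$-series.

\subsection{Admissible characters and string functions}\label{subsection:characters}
We write $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ for $\tau$ in the upper half-plane $\HH$. We let $\eta$ be the Dedekind eta-function and put
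\begin{equation*}
\vartheta(\tau,z):=\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e\big((n+\tfrac12)z\big).
\end{equation*}

Let $\mathfrak g$ be a simple Lie algebra of rank $\ell$, with Cartan subalgebra $\mathfrak h$, Weyl group $W$, coroot lattice $M$, dual Coxeter number $h^\vee$, and normalized invariant form $(\cdot,\cdot)$. Let $\widehat{\mathfrak g}$ be the untwisted affine algebra. A weight $\Lambda$ of level $K$ is \emph{admissible} if $\langle\Lambda+\widehat\rho,\alpha^\vee\rangle\notin\Z_{\le0}$ for all positive real coroots $\alpha^\vee$, and the real coroots on which $\Lambda$ is integral have the same rational span as all real coroots. The character of the irreducible module $L(\Lambda)$ is
\begin{equation*}
\chi_\Lambda(\tau,z):=\operatorname{Tr}_{L(\Lambda)}\big(q^{L_0-c_K/24}e(z)\big)=\sum_{n,\mu}\mult_\Lambda(n,\mu)\,q^ne(\mu(z)),\qquad z\in\mathfrak h,
\end{equation*}
where $c_K$ is the central charge. The series converges when $\im z/\im\tau$ lies in the alcove
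\begin{equation*}
\mathcal A_0:=\{\xi\in M\otimes\R : -1<\alpha(\xi)<0\text{ for all roots }\alpha>0\}.
\end{equation*}
For $K\neq0$ the string functions are the series $q^{-(\mu,\mu)/2K}\sum_n\mult_\Lambda(n,\mu)q^n$. The character formula of \cite{KW88pnas} reads
\begin{equation}\label{equation:KW}
\chi_\Lambda=\frac{\Theta_\Lambda}{D_{\mathfrak g}},\qquad D_{\mathfrak g}(\tau,z):=\eta(\tau)^\ell\prod_{\alpha>0}\frac{\vartheta(\tau,\alpha(z))}{\eta(\tau)}.
\end{equation}
Here $\Theta_\Lambda$ is the alternating sum over the orbit of $\Lambda+\widehat\rho$ under its integral Weyl group. It is a finite signed sum of theta series of weight $\ell/2$ and index $\frac12(K+h^\vee)(z,z)$.

\subsection{Meromorphic Jacobi forms and their chambers}\label{subsection:Jacobi}
Let $L\cong\Z^\ell$ be a lattice with dual $L^*$, and let $V:=L\otimes\R$. Let $Q:L\to\Z$ be a quadratic form of rank $r$ and arbitrary signature, and put $B(x,y):=Q(x+y)-Q(x)-Q(y)$. We always write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, we use principal branches, and we define $v(\gamma)$ by $\eta(\gamma\tau)=v(\gamma)(c\tau+d)^{1/2}\eta(\tau)$. For $k\in\frac12\Z$ and a meromorphic function $\Phi$ on $\HH\times V_{\mathbb C}$ we put
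\begin{equation*}
\Phi_\gamma(\tau,z):=(c\tau+d)^{-k}e\Big(\frac{-cQ(z)}{c\tau+d}\Big)\Phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).
\end{equation*}
Let $N$ be a positive multiple of $24$. We call $\Phi$ a \emph{meromorphic Jacobi form} of weight $k$, index $Q$, and level $N$ if the following hold.
\begin{enumerate}
\item[(J1)] $\Phi(\tau,z+\lambda\tau+\lambda')=e(-Q(\lambda)\tau-B(\lambda,z))\Phi(\tau,z)$ for all $\lambda,\lambda'\in L$.
\item[(J2)] The function $v(\gamma)^{-2k}\Phi_\gamma$ depends only on $\gamma$ modulo $N$.
\item[(J3)] There are nonzero $\alpha_1,\dots,\alpha_J\in L^*$, not necessarily distinct, such that the product $\Phi(\tau,z)\prod_j\vartheta(\tau,\alpha_j(z))$ is holomorphic.
\end{enumerate}
Every $\Phi_\gamma$ then satisfies (J1) and (J3), and has period $N$ in $\tau$. The $\alpha_j$ need not be primitive, so (J3) permits poles of any order along any torsion hyperplanes.

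The walls $\alpha_j(\xi)\in\Z$ cut $V$ into open convex \emph{chambers}. When $\im z/\im\tau$ lies in the chamber of $\xi$, we have a Fourier expansion
\begin{equation}\label{equation:Fourier}
\Phi_\gamma(\tau,z)=\sum_{m\in N^{-1}\Z}\ \sum_{\nu\in L^*}\phi_\gamma(m,\nu;\xi)\,q^me(\nu(z)).
\end{equation}
The coefficients are constant on chambers and jump at the walls. We write $\phi(n,\mu;\mathcal A)$ for the coefficients of $\Phi$ itself in a chamber $\mathcal A$.

\subsection{Exact formulas for non-modular $q$-series}\label{subsection:earlier}
Bringmann and Ono \cite{BO} proved an exact formula for the coefficients of the mock theta function $f(q)$ using Poincar\'e series. For a mixed mock modular form, the first exact formula is due to Bringmann and Manschot \cite{BMan}, who treated rank two sheaves on $\mathbb P^2$. Ferrari and Reys \cite{FR} applied this method to the one-variable meromorphic Jacobi forms that count black hole states in \cite{DMZ}. Bringmann and Nazaroglu reached depth two with the rank three Vafa--Witten invariants \cite{BN1}, and they treated a mixed false modular form in \cite{BN2}. Examples of weight zero are due to Cesana \cite{Ces} and to Bridges and Bringmann \cite{BB}, and further examples are in \cite{JU,Rau}. For certain false-indefinite theta functions, Bringmann, Craig, and Nazaroglu \cite[Section 8]{BCN} note that their bounds give exact formulas in weight less than $-1$, and they ask about larger weights.

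These works start from an explicit completion or transformation law for the series at hand. We know of no earlier exact formula for a mixed mock or false modular form of depth greater than two, and of none for general admissible string functions.

\section{New results}

In Section \ref{subsection:main} we state the exact formula for meromorphic Jacobi forms. In Section \ref{subsection:admissible} we apply it to admissible modules, and in Section \ref{subsection:Hecke} to Hecke-type sums and to sheaves on the projective plane.

\subsection{Rademacher's series averaged over spectral flow}\label{subsection:main}
Spectral flow by a real vector $\xi\in V$ changes the exponent of $q$ in the term $q^me(\nu(z))$ to
\begin{equation*}
E_\xi(m,\nu):=m+\nu(\xi)+Q(\xi).
\end{equation*}
We say that $(m,\nu)$ is \emph{polar at $\xi$} if $E_\xi(m,\nu)<0$. We say that $(n,\mu)$ is \emph{singular} if $0$ is a critical value of $\xi\mapsto E_\xi(n,\mu)$. For each $\mu$ this happens for at most one $n$. For example, if $\ell=1$ and $Q(\xi)=K\xi^2$ with $K\ne0$, it means that $n=\mu^2/4K$.

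For $c\ge1$, $\re s>0$, $E\in\R$, and $\Delta>0$, we define
\begin{equation*}
\mathcal I_c^{(s)}(E,\Delta):=\sum_{j\ge0}\frac{(2\pi/c)^{s+2j}E^j\Delta^{s+j}}{j!\,\Gamma(s+j+1)},
\end{equation*}
and we put $\mathcal I_c^{(s)}(E,\Delta):=0$ for $\Delta\le0$. For $E,\Delta>0$ this is the usual Bessel factor $(\Delta/E)^{s/2}I_s(4\pi\sqrt{E\Delta}/c)$.

We fix a chamber $\mathcal A$, a pair $(n,\mu)\in N^{-1}\Z\times L^*$, and any $\omega\in C_c^\infty(\mathcal A)$ with integral one. Our kernel is
\begin{equation}\label{equation:kernel}
\mathcal R_c^{(s)}(m,\nu;\xi):=\int_{\mathcal A}\omega(\zeta)\,e\Big({-}\frac{\mu(\xi)+\nu(\zeta)+B(\xi,\zeta)}c\Big)\,\mathcal I_c^{(s)}\big(E_\zeta(n,\mu),-E_\xi(m,\nu)\big)\,d\zeta.
\end{equation}
It vanishes unless $(m,\nu)$ is polar at $\xi$.

Let $L'\supseteq L$ be a lattice of periods of $z\mapsto\Phi(\tau,z)e(-\mu(z))$, and let $P_c\subset V$ be a fundamental domain for $cL'$ that is a finite union of bounded polytopes. One may always take $L'=L$ and $P_c=[0,c)^\ell$. Let $\mathcal G_c$ be the set of $\gamma\in\SL_2(\Z)$ with lower left entry $c$ such that $0\le a<Nc$ and $-c\le d<0$. For $\gamma\in\mathcal G_c$ we put
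\begin{equation}\label{equation:Jdef}
\mathcal J_\gamma^{(s)}(m,\nu):=\frac1{\vol P_c}\int_{P_c}\phi_\gamma(m,\nu;\xi)\,\mathcal R_c^{(s)}(m,\nu;\xi)\,d\xi.
\end{equation}

\begin{theorem}\label{theorem:main}
Let $\Phi$ be a meromorphic Jacobi form of weight $k$ whose index has rank $r$, and suppose that $\kappa:=k-r/2\le0$. If $\kappa=0$, suppose that $(n,\mu)$ is not singular. Then \eqref{equation:Jdef} continues holomorphically to $\re s>-r/2$, and
\begin{equation}\label{equation:main}
\phi(n,\mu;\mathcal A)=\frac{2\pi\,e(k/4)}N\sum_{c=1}^\infty\frac1c\sum_{\gamma\in\mathcal G_c}\sum_{m,\nu}e\Big({-}\frac{an+dm}c\Big)\mathcal J_\gamma^{(1-k)}(m,\nu).
\end{equation}
The sums over $(m,\nu)$ converge absolutely. If we stop at $c\le X$, where $X\ge1+\sqrt{|n|}$, the error is $O(X^{\kappa-1/2+\eps})$ when $(n,\mu)$ is not singular, and $O(X^{\kappa+\eps})$ when it is. The implied constants depend only on $\Phi$, $\mathcal A$, $\mu$, and $\eps>0$.
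\end{theorem}

\begin{remark}
For $\ell=0$ we recover the formula of Rademacher and Zuckerman. For $k<1$ no analytic continuation is involved. The average over $\zeta$ is there because polar terms accumulate as $\xi$ approaches a wall. The contribution of each $\gamma$ is independent of $\omega$ and $P_c$, by Proposition \ref{proposition:Ford}.
\end{remark}

\begin{remark}
Neither hypothesis can be dropped. The form $\eta^{2\kappa}\prod_{i=1}^r\vartheta(\tau,z_i)$ with $\kappa\ge0$ has no polar terms at any $\xi$, so the right-hand side of \eqref{equation:main} is zero. Its nonzero coefficients are singular if $\kappa=0$ and non-singular if $\kappa>0$. In particular, Theorem \ref{theorem:main} does not contain the weight $1/2$ formula of \cite{BO}.
\end{remark}

\subsection{Weight multiplicities and branching coefficients}\label{subsection:admissible}
Suppose that $K\Lambda_0$ is admissible. Let $\mathrm{Pr}^K$ be the finite set of admissible weights of level $K$ whose integral root system is conjugate to that of $K\Lambda_0$ under the extended affine Weyl group. Put $Q(z):=\frac K2(z,z)$. As we recall in Section \ref{section:admissible}, there are constants $\varrho_{\Lambda\Lambda'}(\gamma,w,\beta)$ such that
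\begin{equation}\label{equation:varrho}
e\big(Q(\beta)\tau+B(\beta,wz)\big)(\chi_\Lambda)_\gamma(\tau,wz+\beta\tau)=\sum_{\Lambda'\in\mathrm{Pr}^K}\varrho_{\Lambda\Lambda'}(\gamma,w,\beta)\chi_{\Lambda'}(\tau,z)
\end{equation}
for $\Lambda\in\mathrm{Pr}^K$, $w\in W$, and $\beta\in M$. The matrix $\varrho(\gamma,w,\beta)$ is the known modular matrix of $\gamma$ \cite{AvE,KW89} times a signed permutation matrix. We define the Kloosterman sums
\begin{multline*}
\mathrm{Kl}_{c,w}^{\Lambda\Lambda'}(n,\mu;m,\nu):=\sum_{\substack{\gamma\in\mathcal G_c\\0\le a<c}}\ \sum_{\beta}\varrho_{\Lambda\Lambda'}(\gamma,w,\beta)\\
\times e\Big({-}\frac{an+\mu(\beta)+d\big(m-(w\nu)(\beta)+Q(\beta)\big)}c\Big),
\end{multline*}
where $\beta$ runs over a set of representatives of $M/cM$.

\begin{theorem}\label{theorem:weights}
Let $\Lambda$ be any admissible weight of level $K\ne0$. Then every multiplicity $\mult_\Lambda(n,\mu)$ is given by \eqref{equation:main} with $\Phi=\chi_\Lambda$, $\mathcal A=\mathcal A_0$, $k=0$, and $\kappa=-\ell/2$. If $\Lambda\in\mathrm{Pr}^K$ and $(n,\mu)$ differs from the highest weight by an element of the affine root lattice, then
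\begin{multline}\label{equation:weights}
\mult_\Lambda(n,\mu)=2\pi\sum_{c=1}^\infty\frac1{c^{\ell+1}}\sum_{\Lambda'\in\mathrm{Pr}^K}\sum_{w\in W}\sum_{m,\nu}\mult_{\Lambda'}(m,\nu)\\
\times\mathrm{Kl}_{c,w}^{\Lambda\Lambda'}(n,\mu;m,\nu)\int_{\mathcal A_0}\mathcal R_c^{(1)}(m,w\nu;w\xi)\,d\xi,
\end{multline}
where $d\xi$ gives $M$ covolume one.
\end{theorem}

Thus the weights that are polar at some point of the alcove determine all weight multiplicities at level $K$. For fixed $\mu$ and large $n$, the multiplicity is the nearest integer to the sum of the terms with $c\le1+\sqrt n$. For $A_1^{(1)}$ at level $K=p'/p-2$ we have $M=\Z$, $Q(\xi)=K\xi^2$, $W=\{\pm1\}$, and $\mathcal A_0=(-\frac12,0)$. In this case \eqref{equation:weights} gives every coefficient of every string function considered in \cite{BM1,BM2,KM1,KM2}.

We turn to branching coefficients. Let $\mathfrak a\subset\mathfrak g$ be the Lie algebra of a connected reductive subgroup, with Cartan subalgebra $\mathfrak t\subset\mathfrak h$ and Weyl vector $\rho_{\mathfrak a}$, and define $D_{\mathfrak a}$ as in \eqref{equation:KW}. Let $\Lambda$ be admissible with dominant integral finite part, so that the eigenspaces of $L_0$ are finite-dimensional. Let $\mathbb V(\mu)$ be the $\widehat{\mathfrak a}$-module induced from the finite-dimensional irreducible module of highest weight $\mu$, placed in degree zero. We define $b_\Lambda(n,\mu)$ by
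\begin{equation}\label{equation:branchingDef}
\chi_\Lambda|_{\mathfrak t}=\sum_{n,\mu}b_\Lambda(n,\mu)\,q^{n-\dim\mathfrak a/24}\operatorname{ch}\mathbb V(\mu).
\end{equation}
When $\Lambda$ and $\mu$ are integrable, these are the branching coefficients of \cite{KW88adv}.

\begin{theorem}\label{theorem:branching}
Suppose that the form $\frac K2(z,z)+\frac12\sum_{\alpha}\alpha(z)^2$ on $\mathfrak t$ is nondegenerate, where $\alpha$ runs over the positive roots of $\mathfrak a$. This always holds if $K>0$. Then $\Phi:=D_{\mathfrak a}\,\chi_\Lambda|_{\mathfrak t}$ is a meromorphic Jacobi form with $\kappa=0$, and
\begin{equation*}
b_\Lambda(n,\mu)=\phi(n,\mu+\rho_{\mathfrak a};\mathcal A)
\end{equation*}
for any chamber $\mathcal A$ whose closure contains $0$. For each $\mu$, this number is given by \eqref{equation:main} for all $n$ with at most one exception.
\end{theorem}

\subsection{Hecke-type sums and sheaves on the projective plane}\label{subsection:Hecke}
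Let $\cQ$ be a nondegenerate rational quadratic form on $\R^R$, $R\ge1$, of any signature. Let $\Pi\subset\R^R$ be a rational polyhedron such that $\cQ$ is positive on the nonzero vectors of its recession cone. Let $\delta$ be a quasi-polynomial on $\Z^R$ of degree at most $t$. We consider the Hecke-type sum
\begin{equation*}
H(\tau):=\sum_{x\in\Pi\cap\Z^R}\delta(x)q^{\cQ(x)}.
\end{equation*}
Finite combinations of these sums include partial, false, and indefinite theta series in any number of variables. Up to a power of $q$, they include the double-sums $f_{a,b,c}$ of \cite{BM2} with $a,b,c>0$ and $b^2\ne ac$, evaluated at signed powers of $q$.

\begin{theorem}\label{theorem:Hecke}
Let $f$ be a weakly holomorphic modular form of weight $k_0\in\frac12\Z$ on a congruence subgroup, and suppose that $k_0+R/2+t\le0$. Then for every $n\neq0$ the coefficient of $q^n$ in $fH$ is a finite linear combination of convergent series \eqref{equation:main}. The Jacobi forms involved are the explicit products \eqref{equation:HeckeJacobi}. Neither they nor the constants of the combination depend on $n$.
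\end{theorem}

Our last application gives exact formulas in every rank for the invariants treated in ranks two and three in \cite{BMan,BN1}, when the rank and the degree are coprime.

\begin{theorem}\label{theorem:sheaves}
Let $R\ge1$ and $c_1$ be coprime. There are finitely many explicit quotients of theta functions, depending only on $R$ and $c_1$, with the following property. For every $c_2$, the Betti numbers and the Euler number of the moduli space of stable sheaves on $\mathbb P^2$ with rank $R$ and Chern classes $c_1,c_2$ are finite linear combinations of convergent series \eqref{equation:main} for these quotients.
\end{theorem}

\section{Overview of the paper}

In Section \ref{section:prelim} we collect standard facts and prove three analytic lemmas. The one that handles the poles is Lemma \ref{lemma:tube}. It shows that an integral of $\Phi$ along a segment of our contour stays bounded, with all its derivatives, however close the segment comes to a pole. In Section \ref{section:Kloosterman} we bound the Kloosterman sums. In Section \ref{section:circle} we prove Theorem \ref{theorem:main}. In Section \ref{section:admissible} we prove Theorems \ref{theorem:weights} and \ref{theorem:branching}, and in Section \ref{section:Hecke} we prove Theorems \ref{theorem:Hecke} and \ref{theorem:sheaves}.

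We use several ideas from earlier work. The integration along Ford circles is Rademacher's \cite{Rad43}, and the use of cancellation between cusps with the same denominator is Kloosterman's. The exponential sums are of the type that occurs in Jacobi--Poincar\'e series \cite{GKZ}. Bringmann and Dousse \cite{BD} used the circle method together with an integral over the elliptic variable to obtain asymptotic formulas. Eberhardt and Mizera \cite{EM} cut such an integral into $c$ windings in their work on string amplitudes. Writing mock theta functions as constant terms of theta quotients goes back to Andrews \cite{And}.

\section{Technical preliminaries}\label{section:prelim}

Conditions (J1)--(J3) persist when we pass to a sublattice of finite index or to a multiple of $N$. In the applications we therefore do not specify $L$ and $N$. By the classical transformation laws, the following are meromorphic Jacobi forms:
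\begin{itemize}
\item weakly holomorphic modular forms on congruence subgroups, with index zero (in half-integral weight we use the theta multiplier);
\item the theta series $\sum_xq^{\cQ(x)}e(x\cdot z)$ over a rational coset of $\Z^R$, for $\cQ$ rational and positive definite, with weight $R/2$ and index the dual form of $\cQ$;
\item the function $1/\vartheta(\tau,z)$, with weight $-1/2$ and index $-z^2/2$.
\end{itemize}
We may take products, and we may make rational linear substitutions in $z$ that do not annihilate a denominator. An example of weight one and index $xy$ is Kronecker's function
\begin{equation}\label{equation:Kronecker}
\begin{split}
\mathsf K(x,y):=-\frac{\eta(\tau)^3\vartheta(\tau,x+y)}{\vartheta(\tau,x)\vartheta(\tau,y)}&=\sum_{u\in\Z}\frac{e(ux)}{1-e(y)q^u}\\
&=\Big(\sum_{u,u'\ge0}-\sum_{u,u'<0}\Big)q^{uu'}e(ux+u'y).
\end{split}
\end{equation}
The first expansion holds for $0<\im x<\im\tau$. The second holds if also $0<\im y<\im\tau$.

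We use three further facts.
\begin{enumerate}
\item[(F1)] For $c,d>0$, the multiplier $v(\gamma)$ is $\left(\frac dc\right)$ for odd $c$, and $\left(\frac cd\right)$ for even $c$, times a root of unity that depends only on $\gamma$ modulo $24$ \cite[Chapter 4]{Kn}.
\item[(F2)] If $p$ is an odd prime, $p\nmid u$, and $\chi$ is the trivial or the quadratic character modulo $p$, then $|\sum_{ad\equiv1\,(p)}\chi(a)e((ua+u'd)/p)|\le2\sqrt p$. These are the bounds of Weil and Sali\'e \cite[Chapters 11 and 12]{IK}.
\item[(F3)] Let $g$ be a function on a fixed bounded open convex subset of $\R^D$ whose derivatives of order at most $D+1$ are $O(1)$. Then $g$ extends to a function on $\R^D$ whose Fourier transform has $L^1$-norm $O(1)$. This follows from Stein's extension theorem \cite[Chapter VI, Theorem 5]{St} and a smooth cutoff.
\end{enumerate}

\begin{lemma}\label{lemma:coefficients}
For $\xi$ in a bounded set and off the walls, we have
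\begin{equation*}
|\phi_\gamma(m,\nu;\xi)|\,e^{-2\pi E_\xi(m,\nu)}\ll(1+|\nu|)^Je^{-\pi|E_\xi(m,\nu)|}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lemma:oscillatory}
Let $P\subset V$ be a fixed bounded open convex polytope. Uniformly for $t\in\R$ and $y\in V^*$, we have
\begin{equation*}
\int_Pg(\xi)e(tQ(\xi)+y(\xi))\,d\xi\ll\|g\|_{C^{\ell+1}(P)}(1+|t|)^{-r/2+\eps}.
\end{equation*}
\end{lemma}

\begin{lemma}\label{lemma:tube}
Fix $\gamma$ and $\psi\in C_c^\infty(V)$. Let $\tau'$ range over a compact subset of $\HH$ and $(t,\beta,y)$ over a bounded subset of $\R\times V\times V^*$. Put $\sigma:=\tau'+t$ and
\begin{equation*}
g_\gamma(t,\beta):=\int_V\psi(\xi)\,e(\sigma Q(\xi)-y(\xi))\,\Phi_\gamma(\tau',\sigma\xi+\beta)\,d\xi.
\end{equation*}
Then $g_\gamma$ is smooth off the hyperplanes
\begin{equation}\label{equation:hyperplanes}
\alpha_j(\beta)+ut=u',\qquad u\in\Z\cap\alpha_j(\operatorname{supp}\psi),\quad u'\in\Z,
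\end{equation}
and it and each of its derivatives are uniformly bounded on their complement.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:coefficients}]
Only finitely many chambers are involved. Fix a point $\xi_*$ in the chamber of $\xi$, and put $\xi':=\xi+(\xi_*-\xi)/(1+|\nu|)$. Then $\xi'$ lies in the same chamber, $\nu(\xi'-\xi)=O(1)$, and each $\alpha_j(\xi')$ is at distance $\gg(1+|\nu|)^{-1}$ from $\Z$. Let $Y\in\{\frac12,\frac32\}$. By (J3) we have $\Phi_\gamma\ll(1+|\nu|)^J$ on the torus $\im\tau=Y$, $\im z=Y\xi'$. Computing the coefficient on this torus gives $\phi_\gamma(m,\nu;\xi)\ll(1+|\nu|)^Je^{2\pi YE_\xi(m,\nu)}$. We choose $Y$ according to the sign of $E_\xi(m,\nu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:oscillatory}]
We may assume that $|t|\ge2$. Choose coordinates that diagonalize $Q$, and a box containing $P$. The integral of $e(tQ+y)$ over the box factors, and $r$ of the factors are incomplete Fresnel integrals. It is therefore $O(|t|^{-r/2})$, uniformly in $y$. If we insert a function that is a superposition of characters of total mass $A$, the integral is $O(A|t|^{-r/2})$.

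By (F3), $g$ extends to such a function with $A\ll\|g\|_{C^{\ell+1}(P)}$. The indicator function of $P$ is a product of finitely many functions $1_I(l(\xi))$, with $l$ linear and $I$ a bounded interval. We replace each $1_I$ by a trapezoid whose sloping parts have width $|t|^{-\ell}$. This changes the integral by $O(|t|^{-\ell}\|g\|_{C^{\ell+1}(P)})$. The Fourier transform of each trapezoid has $L^1$-norm $O(\log|t|)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tube}]
We adapt the standard argument for boundary values of holomorphic functions of moderate growth \cite[Section 3.1]{Ho}. By compactness and a partition of unity, we may work near one point $(\tau_0',t_0,\beta_0,\xi_0)$ with $\xi_0\in\operatorname{supp}\psi$. The factor $\vartheta(\tau',\alpha_j(\sigma\xi+\beta))$ vanishes at this point exactly when
\begin{equation*}
u_j:=\alpha_j(\xi_0)\in\Z\quad\text{and}\quad u_j':=\alpha_j(\beta_0)+u_jt_0\in\Z.
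\end{equation*}
From now on $j$ runs over these indices. Near the point, the factor is a smooth unit times
\begin{equation*}
\alpha_j(\sigma\xi+\beta)-u_j\tau'-u_j'=\sigma\,\alpha_j(\xi-\xi_0+x/\sigma),\qquad x:=\beta-\beta_0+(t-t_0)\xi_0.
\end{equation*}
Off the hyperplanes \eqref{equation:hyperplanes}, the real number $\alpha_j(x)=\alpha_j(\beta)+u_jt-u_j'$ is nonzero. We may therefore differentiate under the integral sign. After a translation in $\xi$, each derivative of $g_\gamma$ is a finite sum of integrals
\begin{equation*}
\int_V\varphi(\xi)f(\xi+ix')\,d\xi,\qquad f:=\prod_j\alpha_j^{-n_j},\quad x':=x\im(1/\sigma).
\end{equation*}
Here $n_j\ge0$, $\alpha_j(x')\ne0$, and $\varphi$ lies in a bounded subset of $C_c^\infty(V)$.

Choose $x''\in V$, from a fixed finite set, such that $\alpha_j(x'')$ and $\alpha_j(x')$ have the same sign for every $j$. For $0\le h\le1$ put
\begin{equation*}
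G(h):=\int_V\varphi(\xi)f(\xi+ix'+ihx'')\,d\xi,
\end{equation*}
and let $p:=\sum n_j$. In this integral $f\ll h^{-p}$. Since $f$ is holomorphic, integration by parts turns derivatives in $h$ into derivatives of $\varphi$. Hence every derivative of $G$ is $O(h^{-p})$. Taylor's formula gives
\begin{equation*}
G(0)=\sum_{l=0}^p\frac{(-1)^l}{l!}G^{(l)}(1)+\frac{(-1)^{p+1}}{p!}\int_0^1h^pG^{(p+1)}(h)\,dh\ll1.\qedhere
\end{equation*}
\end{proof}

\section{Kloosterman sums for an arbitrary index}\label{section:Kloosterman}

An invertible rational affine change of variables, depending only on $Q$ and $\mu$, gives
\begin{equation}\label{equation:normalForm}
E_\xi(n,\mu)=D+\sum_{i=1}^rq_ix_i^2\qquad\text{or}\qquad E_\xi(n,\mu)=D+\sum_{i=1}^rq_ix_i^2+x_{r+1}.
\end{equation}
Here the $q_i$ are nonzero rational numbers, and $D-n$ is independent of $n$. The pair $(n,\mu)$ is singular exactly when we are in the first case and $D=0$.

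Suppose that $(n,\mu)$ is not singular. Then there is a positive multiple $N_0\ll1+|n|$ of $N$ with the following property. Modulo every prime $p\nmid N_0$, the change of variables is defined and invertible, the $q_i$ are units, and $D$ is a unit if we are in the first case. We call these primes \emph{good}. If $(n,\mu)$ is singular, no prime is good. We write $c=\cb\cg$, where $\cg$ is the product of the good primes that divide $c$ exactly once.

For $\gamma_0\in\SL_2(\Z)$, $h\in\Z$, and $\nu\in L^*$, we define
\begin{equation*}
S_c(h,\nu):=\sum_{\gamma}v(\gamma)^{2k}e\Big(\frac{hd}{Nc}\Big)\sum_{\lambda\in L/cL}e\Big(\frac{\nu(\lambda)-aE_\lambda(n,\mu)}c\Big).
\end{equation*}
The outer sum is over matrices $\gamma\equiv\gamma_0\pmod N$ with lower left entry $c$, with $a$ and $d$ taken modulo $Nc$. It is well defined because $24\mid N$.

\begin{proposition}\label{proposition:Kloosterman}
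Uniformly in $h$, $\nu$, and $n$, we have
\begin{equation*}
S_c(h,\nu)\ll c^{\ell-r/2+1/2+\eps}\,\cb^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}
The conditions on $(a,d)$ are $a\equiv a_0$ and $d\equiv d_0$ modulo $N$, and $ad\equiv1+b_0c$ modulo $Nc$. They split into conditions modulo $N\cb$ and the conditions $ad\equiv1\pmod p$ for $p\mid\cg$. We may take $d>0$. By (F1) and quadratic reciprocity, $v(\gamma)$ is $\prod_{p\mid\cg}(\frac dp)$ times a function of $d$ modulo $N\cb$. The remaining phase is
\begin{equation*}
e\Big(\frac{hd+N\nu(\lambda)-aNE_\lambda(n,\mu)}{Nc}\Big),
\end{equation*}
with an integral numerator. By the Chinese remainder theorem, $S_c(h,\nu)$ is a product of one factor for $N\cb$ and one for each $p\mid\cg$. In each factor the numerator is multiplied by a unit.

The first factor has $O(\cb)$ pairs $(a,d)$. For each pair, the sum over $\lambda\in L/\cb L$ is a Gauss sum whose quadratic part is a unit times $Q$. Expanding its squared modulus gives the bound
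\begin{equation*}
\cb^\ell\cdot\#\{\lambda\in L/\cb L:B(\lambda,L)\subset\cb\Z\}\ll\cb^{2\ell-r}.
\end{equation*}
The first factor is therefore $O(\cb^{\ell-r/2+1})$.

For $p\mid\cg$ we use \eqref{equation:normalForm}. The sums over $x_1,\dots,x_r$ give a constant of modulus $p^{r/2}$ times $(\frac ap)^re(u'd/p)$, where $u'$ is independent of $a$. In the first case of \eqref{equation:normalForm}, the other variables give $0$ or $p^{\ell-r}$, independently of $a$. Since $D$ is a unit, (F2) bounds the remaining sum over $a$ by $2\sqrt p$. In the second case, the sum over $x_{r+1}$ vanishes for all but at most one $a$. In both cases the factor has modulus at most $2p^{\ell-r/2+1/2}$. Multiplying the factors gives the result.
\end{proof}

\section{The circle method for meromorphic Jacobi forms}\label{section:circle}

We prove Theorem \ref{theorem:main}. For $\zeta\in\mathcal A$ we put
\begin{equation}\label{equation:Fdef}
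F(\tau):=\frac{q^{-n}}{\vol(V/L)}\int_{V/L}\Phi(\tau,x+\zeta\tau)e(-\mu(x+\zeta\tau))\,dx=\sum_m\phi(m,\mu;\mathcal A)q^{m-n}.
\end{equation}
This function is holomorphic on $\HH$, has period $N$, and does not depend on $\zeta$. We need two propositions, which we prove after deducing the theorem from them. The first evaluates the integral of $F$ over a Ford circle.

\begin{proposition}\label{proposition:Ford}
Let $\gamma\in\mathcal G_c$. The functions $\mathcal J^{(s)}_\gamma(m,\nu)$ continue holomorphically to $\re s>-r/2$. If $\kappa\le0$, then
\begin{equation*}
-\int_{\R+i}\frac{F(\gamma\tau')}{(c\tau'+d)^2}\,d\tau'=\frac{2\pi\,e(k/4)}c\sum_{m,\nu}e\Big({-}\frac{an+dm}c\Big)\mathcal J_\gamma^{(1-k)}(m,\nu),
\end{equation*}
and both sides converge absolutely.
\end{proposition}

The second bounds $F$ in the gaps between the Ford circles.

\begin{proposition}\label{proposition:gaps}
Uniformly for $\tau'$ in a compact subset of $\HH$, for $c\ge1+\sqrt{|n|}$, and for all intervals $I$, we have
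\begin{equation*}
\sum_{\gamma\in\mathcal G_c,\ d\in I}\frac{F(\gamma\tau')}{(c\tau'+d)^2}\ll c^{\kappa-3/2+\eps}\,\cb^{1/2}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $U:=\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$. For $\gamma\in\langle T^N\rangle\backslash\operatorname{PSL}_2(\Z)$ we put
\begin{equation*}
Z(\gamma):=\int_{\gamma(i)}^{\gamma(1+i)}F(\tau)\,d\tau.
\end{equation*}
The element $U$ has order three in $\operatorname{PSL}_2(\Z)$, and it maps $i\mapsto1+i\mapsto\frac{1+i}2\mapsto i$. Cauchy's theorem gives
\begin{equation}\label{equation:threeTerm}
Z(\gamma)+Z(\gamma U)+Z(\gamma U^2)=0.
\end{equation}

We evaluate $\mathcal E_X:=\sum_{|c|\le X}Z(\gamma)$ in two ways. The terms with $c=0$ add up to $\int_i^{N+i}F\,d\tau=N\phi(n,\mu;\mathcal A)$. The other terms are the $Z(\gamma T^j)$ with $\gamma\in\mathcal G_c$ and $j\in\Z$, and the sum over $j$ is the integral in Proposition \ref{proposition:Ford}. Hence $\mathcal E_X$ converges absolutely, and $\mathcal E_X/N$ is exactly the error made by stopping \eqref{equation:main} at $c\le X$.

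We now group the terms into orbits of $U$. The lower left entries of $\gamma$, $\gamma U$, $\gamma U^2$ are $c$, $c+d$, $d$. If all three are at most $X$ in absolute value, the orbit contributes zero by \eqref{equation:threeTerm}. Every other orbit has a unique representative $\gamma\in\mathcal G_c$ with $c>X$, namely the one with the largest lower left entry. Therefore
\begin{multline*}
\mathcal E_X=\sum_{c>X}\bigg(\int_{1+i}^{(1+i)/2}\sum_{\substack{\gamma\in\mathcal G_c\\c+d\le X}}\frac{F(\gamma\tau')}{(c\tau'+d)^2}\,d\tau'\\
+\int_{(1+i)/2}^i\sum_{\substack{\gamma\in\mathcal G_c\\-d\le X}}\frac{F(\gamma\tau')}{(c\tau'+d)^2}\,d\tau'\bigg).
\end{multline*}
Proposition \ref{proposition:gaps} gives $\mathcal E_X\ll\sum_{c>X}c^{\kappa-3/2+\eps}\cb^{1/2}$.

If $(n,\mu)$ is singular, then $\kappa<0$ and $\cb=c$, so the sum is $O(X^{\kappa+\eps})$. Otherwise it is at most $X^{\kappa-1/2+2\eps}$ times
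\begin{equation*}
\sum_{c\ge1}\frac{\cb^{1/2}}{c^{1+\eps}}=\prod_{p\nmid N_0}\Big(1+p^{-1-\eps}+\sum_{j\ge2}p^{-j(1/2+\eps)}\Big)\prod_{p\mid N_0}\big(1-p^{-1/2-\eps}\big)^{-1}\ll N_0^\eps.
\end{equation*}
Since $N_0\ll X^2$, the theorem follows.
\end{proof}

Both propositions start from the same form of $F$. Let $\gamma\in\mathcal G_c$ and $\sigma:=\tau'+d/c$, so that $c\tau'+d=c\sigma$ and $\gamma\tau'=a/c-1/(c^2\sigma)$. In \eqref{equation:Fdef} we take $\tau=\gamma\tau'$ and substitute $x=(\xi-a\zeta)/c$. Then $x+\zeta\tau=(\sigma\xi-\zeta/c)/(c\sigma)$, and the definition of $\Phi_\gamma$ gives
\begin{equation}\label{equation:unfolded}
F(\gamma\tau')=(c\sigma)^ke\Big({-}\frac{an}c+\frac{E_\zeta(n,\mu)}{c^2\sigma}\Big)\frac1{\vol P_c}\int_{P_c}G_\gamma(\xi)\,d\xi,
\end{equation}
where
\begin{equation*}
G_\gamma(\xi):=e\Big(\sigma Q(\xi)-\frac{\mu(\xi)+B(\xi,\zeta)}c\Big)\Phi_\gamma\Big(\tau',\sigma\xi-\frac\zeta c\Big).
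\end{equation*}
The function $G_\gamma$ is continuous in $(\xi,\zeta)\in V\times\mathcal A$, and it is periodic in $\xi$ under $cL'$.

\begin{proof}[Proof of Proposition \ref{proposition:Ford}]
In this proof $\gamma$ and $n$ are fixed, and $\sigma=t+i$ with $t\in\R$. We define
\begin{gather*}
\Omega_\nu(\sigma,\xi):=\int_{\mathcal A}\omega(\zeta)\,e\Big(\frac{E_\zeta(n,\mu)}{c^2\sigma}-\frac{\mu(\xi)+\nu(\zeta)+B(\xi,\zeta)}c\Big)d\zeta,\\
Y_{m,\nu}(\sigma):=\frac1{\vol P_c}\int_{P_c}\phi_\gamma(m,\nu;\xi)\,e(\sigma E_\xi(m,\nu))\,\Omega_\nu(\sigma,\xi)\,d\xi.
\end{gather*}
By integration by parts in $\zeta$, the function $\Omega_\nu$ and its $\xi$-derivatives are $O((1+|\nu|)^{-A})$ for every $A$, uniformly in $t$ and $\xi\in P_c$.

We cut $P_c$, up to a null set, into finitely many open convex polytopes $P$, each contained in a chamber. On $P$ the integrand of $Y_{m,\nu}$ is $g(\xi)e(tE_\xi(m,\nu))$, where $g:=\phi_\gamma e^{-2\pi E_\xi(m,\nu)}\Omega_\nu$. Lemma \ref{lemma:coefficients} gives
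\begin{equation*}
\|g\|_{C^{\ell+1}(P)}\ll(1+|\nu|)^{-A}\sup_{\xi\in P}e^{-\pi|E_\xi(m,\nu)|}
\end{equation*}
for every $A$. The sum of the suprema over $m$ is $O(1+|\nu|)$, so these bounds are summable over $(m,\nu)$. Lemma \ref{lemma:oscillatory} now gives
\begin{equation}\label{equation:Ybound}
\sum_{m,\nu}|Y_{m,\nu}(\sigma)|\ll|\sigma|^{-r/2+\eps}.
\end{equation}

We integrate \eqref{equation:unfolded} against $\omega(\zeta)\,d\zeta$, which does not change the left-hand side. For $\xi$ off the walls we may insert \eqref{equation:Fourier}, because $\im(\sigma\xi-\zeta/c)/\im\tau'=\xi$. This series converges uniformly in $\zeta$. Once the $\zeta$-integral is done, the bounds above allow termwise integration in $\xi$. We obtain
\begin{equation}\label{equation:FasY}
\frac{F(\gamma\tau')}{(c\tau'+d)^2}=(c\sigma)^{k-2}\sum_{m,\nu}e\Big({-}\frac{an+dm}c\Big)Y_{m,\nu}(\sigma).
\end{equation}

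For $\re s>0$ and real $E,\Delta$, we have
\begin{equation*}
\int_{\R+i}(\sigma/i)^{-s-1}e\Big({-}\Delta\sigma+\frac E{c^2\sigma}\Big)d\sigma=2\pi c^s\,\mathcal I_c^{(s)}(E,\Delta).
\end{equation*}
To see this, expand $e(E/c^2\sigma)$ in powers of $1/\sigma$ and use Laplace's integral for $1/\Gamma$. By Fubini's theorem it follows that
\begin{equation}\label{equation:continuation}
\mathcal J_\gamma^{(s)}(m,\nu)=\frac1{2\pi c^s}\int_{\R+i}(\sigma/i)^{-s-1}Y_{m,\nu}(\sigma)\,d\sigma
\end{equation}
for $\re s>0$. By \eqref{equation:Ybound}, the right-hand side is holomorphic and absolutely summable over $(m,\nu)$ for $\re s>-r/2$. This range contains $s=1-k$. We integrate \eqref{equation:FasY} term by term, using $\sigma^{k-2}=-e(k/4)(\sigma/i)^{k-2}$ and \eqref{equation:continuation}. This gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:gaps}]
We identify $L$ with $\Z^\ell$. We fix $\zeta\in\mathcal A$ and $\psi\in C_c^\infty(V)$ with $\sum_{\lambda\in L}\psi(\xi+\lambda)=1$. Since $a$ is invertible modulo $c$, the mean value of $G_\gamma$ is
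\begin{equation*}
c^{-\ell}\sum_{\lambda\in L/cL}\int_V\psi(\xi)G_\gamma(\xi+a\lambda)\,d\xi.
\end{equation*}
We write $\sigma a\lambda=a\lambda\tau'+ad\lambda/c$ and use (J1) together with $ad\equiv1\pmod c$. This gives
\begin{equation*}
G_\gamma(\xi+a\lambda)=e\Big({-}\frac{a(\mu(\lambda)+Q(\lambda))}c\Big)e(\sigma Q(\xi)-y(\xi))\,\Phi_\gamma\Big(\tau',\sigma\xi+\frac{\lambda-\zeta}c\Big),
\end{equation*}
where $y:=(\mu+B(\zeta,\cdot))/c$ is bounded.

It suffices to treat the $\gamma$ that are congruent modulo $N$ to one fixed matrix $\gamma_0$. For these we have $\Phi_\gamma=v(\gamma)^{2k}v(\gamma_0)^{-2k}\Phi_{\gamma_0}$. In the notation of Lemma \ref{lemma:tube}, put
\begin{equation*}
g(t,\beta):=v(\gamma_0)^{-2k}(\tau'+t)^{k-2}e\Big(\frac{E_\zeta(n,\mu)}{c^2(\tau'+t)}\Big)g_{\gamma_0}(t,\beta).
\end{equation*}
Then \eqref{equation:unfolded} becomes
\begin{equation}\label{equation:folded}
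\frac{F(\gamma\tau')}{(c\tau'+d)^2}=c^{k-2-\ell}v(\gamma)^{2k}\sum_{\lambda\in\{0,\dots,c-1\}^\ell}e\Big({-}\frac{aE_\lambda(n,\mu)}c\Big)g\Big(\frac dc,\frac{\lambda-\zeta}c\Big).
\end{equation}
The points $(d/c,(\lambda-\zeta)/c)$ lie in a fixed bounded open box. They avoid the hyperplanes \eqref{equation:hyperplanes}, because $\alpha_j(\zeta)\notin\Z$. These hyperplanes cut the box into finitely many convex cells, which do not depend on $c$. On each cell the derivatives of $g$ are $O(1)$, by Lemma \ref{lemma:tube} and the bound $E_\zeta(n,\mu)\ll c^2$.

We may assume that $I\subset[-c,0)$. We identify $\{-Nc,\dots,-1\}\times\{0,\dots,c-1\}^\ell$ with the group $\Z/Nc\Z\times L/cL$. On this group we expand
\begin{equation}\label{equation:completion}
1_I(d)\,g\Big(\frac dc,\frac{\lambda-\zeta}c\Big)=\sum_{h\bmod Nc}\ \sum_{\nu\in L^*/cL^*}\widehat g(h,\nu)\,e\Big(\frac{hd}{Nc}+\frac{\nu(\lambda)}c\Big),
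\end{equation}
where the left-hand side is zero for $d\notin I$. We claim that $\sum|\widehat g(h,\nu)|\ll c^\eps$.

The sum of the absolute values of the Fourier coefficients is a submultiplicative norm. For real $\theta_0$ and $\theta$, the function $e(\theta_0d+\theta\cdot\lambda)$ has norm $O((\log2c)^{\ell+1})$, by summing geometric series. The left-hand side of \eqref{equation:completion} is a sum over the cells of products of boundedly many functions of two kinds.
\begin{itemize}
\item The first kind is the extension of $g$ from one cell given by (F3). It is a superposition of the functions $e(\theta_0d+\theta\cdot\lambda)$ of total mass $O(1)$.
\item The second kind is the indicator function of the condition that an integral linear form in $(d,\lambda)$ lies in an interval of length $O(c)$. It is such a superposition of total mass $O(\log2c)$, by the $L^1$-bound for the Dirichlet kernel.
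\end{itemize}
This proves the claim.

We insert \eqref{equation:completion} into \eqref{equation:folded} and sum over $\gamma$. The result is
\begin{equation*}
c^{k-2-\ell}\sum_{h,\nu}\widehat g(h,\nu)S_c(h,\nu),
\end{equation*}
and Proposition \ref{proposition:Kloosterman} gives the stated bound.
\end{proof}

\section{Exact formulas for admissible representations}\label{section:admissible}

\begin{proof}[Proof of Theorem \ref{theorem:weights}]
The denominator $D_{\mathfrak g}$ has weight $\ell/2$ and index
\begin{equation*}
\tfrac12\sum_{\alpha>0}\alpha(z)^2=\tfrac12h^\vee(z,z).
\end{equation*}
By \eqref{equation:KW}, the character $\chi_\Lambda$ is a meromorphic Jacobi form of weight zero and index $Q(z)=\frac K2(z,z)$, for a sublattice $L\subset M$. Its chambers are the alcoves, and its coefficients in $\mathcal A_0$ are the weight multiplicities. Since $K\neq0$ we have $r=\ell$, so the first assertion follows from Theorem \ref{theorem:main}.

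We next justify \eqref{equation:varrho}. The span of the characters $\chi_{\Lambda'}$, $\Lambda'\in\mathrm{Pr}^K$, is stable under $\chi\mapsto\chi_\gamma$. This is \cite[Theorem 3.6]{KW89} for principal levels and is proved in \cite{AvE} for coprincipal levels. The substitution involving $w$ and $\beta$ is the action of an element $x$ of the affine Weyl group. It multiplies $D_{\mathfrak g}$ by a sign. It turns $\Theta_{\Lambda'}$ into the alternating sum over the orbit of $x(\Lambda'+\widehat\rho)$ under its integral Weyl group. That orbit is regular and of positive level, so it has a unique dominant element $\Lambda''+\widehat\rho$, and $\Lambda''\in\mathrm{Pr}^K$. Thus $x$ maps $\chi_{\Lambda'}$ to $\pm\chi_{\Lambda''}$.

Under the hypothesis on $(n,\mu)$, the function $\chi_\Lambda\,q^{-n}e(-\mu(z))$ has period one in $\tau$ and is $M$-periodic in $z$. By Proposition \ref{proposition:Ford}, the contribution of $\gamma$ to \eqref{equation:main} then depends only on $a$ modulo $c$. So we may restrict to $0\le a<c$ and omit the factor $1/N$. We take $L'=M$ and let $P_c$ be the union of the alcoves $w\mathcal A_0+\beta$, with $w\in W$ and $\beta$ in our set of representatives. Its volume is $c^\ell$.

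For $\xi\in\mathcal A_0$ put $m':=m-(w\nu)(\beta)+Q(\beta)$ and $\nu':=w\nu-B(\beta,\cdot)$. Comparing coefficients in \eqref{equation:varrho} gives
\begin{equation*}
\phi_\gamma(m',\nu';w\xi+\beta)=\sum_{\Lambda'}\varrho_{\Lambda\Lambda'}(\gamma,w,\beta)\mult_{\Lambda'}(m,\nu).
\end{equation*}
We have $E_{w\xi+\beta}(m',\nu')=E_{w\xi}(m,w\nu)$, so \eqref{equation:kernel} gives
\begin{equation*}
\mathcal R_c^{(1)}(m',\nu';w\xi+\beta)=e(-\mu(\beta)/c)\,\mathcal R_c^{(1)}(m,w\nu;w\xi).
\end{equation*}
Substituting both identities into \eqref{equation:main} gives \eqref{equation:weights}. The rearrangement is justified because the estimates in the proof of Proposition \ref{proposition:Ford} apply to each $\chi_{\Lambda'}$ and each alcove separately.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:branching}]
The integral Weyl group of $\Lambda$ contains $W$, so $\Theta_\Lambda$ vanishes on each hyperplane $\alpha(z)=0$. Suppose that a root $\alpha$ vanishes on $\mathfrak t$. Then this hyperplane is the only component of the zero set of $\vartheta(\tau,\alpha(z))$ that meets $\HH\times\mathfrak t$. Hence
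\begin{equation*}
\chi_\Lambda(\tau,z)\prod_{\alpha>0,\ \alpha|_{\mathfrak t}\ne0}\vartheta(\tau,\alpha(z))
\end{equation*}
is holomorphic near $\HH\times\mathfrak t$. The subspace $\mathfrak t$ is rational, so $\chi_\Lambda|_{\mathfrak t}$ satisfies (J1)--(J3). It follows that $\Phi$ has weight $\frac12\dim\mathfrak t$ and that its index is the form in the statement. Thus $\kappa=0$.

The module $L(\Lambda)$ is a quotient of a module induced from a finite-dimensional one, so its character converges for $\im z/\im\tau$ near $0$. We multiply \eqref{equation:branchingDef} by $D_{\mathfrak a}$ and use Weyl's character formula. In this region we get
\begin{equation*}
\Phi(\tau,z)=\sum_{n,\mu}b_\Lambda(n,\mu)q^n\sum_{w\in W_{\mathfrak a}}\det(w)\,e\big((w(\mu+\rho_{\mathfrak a}))(z)\big).
\end{equation*}
Hence $b_\Lambda(n,\mu)=\phi(n,\mu+\rho_{\mathfrak a};\mathcal A)$. Theorem \ref{theorem:main} applies unless this pair is singular.
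\end{proof}

\section{Exact formulas for Hecke-type sums and for sheaves}\label{section:Hecke}

\begin{proof}[Proof of Theorem \ref{theorem:Hecke}]
We first reduce to sums over an orthant. Let $\mathcal B$ be the bilinear form of $\cQ$. Subdivide the closed cone over $\Pi\times\{1\}$ into a rational simplicial fan. Its rays of height zero lie in the recession cone of $\Pi$. If the fan is fine enough, $\mathcal B$ is positive on any two such rays of a common cone. We choose generators of the rays that are divisible by the period of $\delta$ and by the denominators of $\cQ$.

The lattice points in the relative interior of a simplicial cone form a finite disjoint union of translates of the monoid spanned by its generators. Taking the points of height one, we write $\Pi\cap\Z^R$ as a finite disjoint union of sets $g_0+\sum_i\Z_{\ge0}g_i$. Here $g_1,g_2,\dots$ are linearly independent, the numbers $\cQ(g_i)$ and $\mathcal B(g_i,g_j)$ are positive integers for $i,j\ge1$, and $\delta$ is a polynomial in the coordinates $n_i$.

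We expand $\delta$ in the products $\prod_i\binom{n_i+t_i}{t_i}$ with $\sum t_i\le t$. Inserting the factor $\binom{n_i+t_i}{t_i}$ is the same as listing the generator $g_i$ a total of $t_i+1$ times. Hence $H$ is a finite linear combination of sums
\begin{equation*}
H_0:=\sum_{n_1,\dots,n_S\ge0}q^{\cQ(g_0+n_1g_1+\dots+n_Sg_S)},
\end{equation*}
where $\mathcal U:=\operatorname{span}(g_1,\dots,g_S)$ satisfies $S\le\dim\mathcal U+t$. We write
\begin{equation*}
\cQ\Big(g_0+\sum_in_ig_i\Big)=\sum_ie_{ii}(n_i+\beta_i)^2+\sum_{i<j}e_{ij}n_in_j-n_0,
\end{equation*}
with positive integers $e_{ij}$ and rational numbers $\beta_i,n_0$.

We now introduce $2S$ variables $x_i,y_i$, put $z_i:=x_i+\sum_{j>i}e_{ij}y_j$, and define
\begin{equation}\label{equation:HeckeJacobi}
\Phi:=f(\tau)\prod_{i=1}^S\Big(\mathsf K(x_i,y_i)\sum_{n_i\in\Z}q^{e_{ii}(n_i+\beta_i)^2}e\big({-}(n_i+\beta_i)z_i\big)\Big).
\end{equation}
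This is a meromorphic Jacobi form of weight $k_0+3S/2$ and index $\sum_i(x_iy_i+z_i^2/4e_{ii})$. We expand it by \eqref{equation:Kronecker} in the chamber $(0,1)^{2S}$ and take the coefficient of $e(\mu)$, where $\mu:=-\sum_i\beta_iz_i$. In the $i$-th Kronecker factor this forces
\begin{equation*}
u=n_i,\qquad u'=\sum_{j<i}e_{ji}n_j.
\end{equation*}
By induction on $i$, we have $u'\ge0$ and hence $n_i\ge0$. The coefficient is therefore $q^{n_0}fH_0$. So the coefficient of $q^n$ in $fH_0$ is $\phi(n+n_0,\mu;(0,1)^{2S})$.

It remains to check the hypotheses of Theorem \ref{theorem:main}. Completing the square gives
\begin{equation}\label{equation:HeckeEnergy}
E_{(x,y)}(n+n_0,\mu)=n+\sum_i\frac{\big(z_i+2e_{ii}(y_i-\beta_i)\big)^2}{4e_{ii}}-\cQ\Big(g_0-\sum_iy_ig_i\Big).
\end{equation}
Thus $r=S+\dim\mathcal U-\dim(\mathcal U\cap\mathcal U^\perp)$. Since $\dim\mathcal U^\perp=R-\dim\mathcal U$, we have
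\begin{equation*}
\kappa\le k_0+t+\tfrac12\big(\dim\mathcal U+\dim(\mathcal U\cap\mathcal U^\perp)\big)\le k_0+t+\tfrac12R\le0.
\end{equation*}
If $\kappa=0$, then $\mathcal U^\perp\subset\mathcal U$, so $\cQ$ vanishes on $\mathcal U^\perp$. At a critical point of \eqref{equation:HeckeEnergy} the squares vanish and $g_0-\sum y_ig_i\in\mathcal U^\perp$. The critical value is then $n\ne0$, so the pair is not singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sheaves}]
Put $y:=e(z)$. Let $\mathcal P_{c_2}(y)$ be the Poincar\'e polynomial of the moduli space, shifted to be symmetric under $y\mapsto y^{-1}$, and let
\begin{equation*}
\mathcal Z(\tau,z):=\sum_{c_2}\frac{\mathcal P_{c_2}(y)}{y-y^{-1}}\,q^{c_2-\frac{R-1}{2R}c_1^2-\frac R8}.
\end{equation*}
We expand $\mathcal Z$ for small negative and for small positive values of $\im z/\im\tau$. Then $1/(y-y^{-1})$ becomes $y^{-1}+y^{-3}+\cdots$ and $-y-y^3-\cdots$, respectively. A Betti number is a difference of two coefficients of the first expansion. The odd Betti numbers vanish, so the Euler number is the difference between the coefficients of one monomial in the two expansions. It therefore suffices to treat these coefficients.

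Manschot \cite[Section 4]{Man} proved that for every $j$ modulo $R$ we have
\begin{equation*}
\mathcal Z\cdot\eta^{-R}\sum_{\substack{a_i\in\Z+j/R\\a_1+\dots+a_R=0}}q^{\frac12\sum a_i^2}y^{\sum(R+1-2i)a_i}=\sum_{R_1+\dots+R_p=R}\Psi_{j;R_1,\dots,R_p}\prod_{i=1}^p\mathcal H_{R_i}.
\end{equation*}
Here $\mathcal H_m$ is an explicit constant multiple of $\eta^{2m-3}/\big(\vartheta(\tau,2mz)\prod_{i=1}^{m-1}\vartheta(\tau,2iz)^2\big)$, which has weight $-1$. Each $\Psi$ is zero or an explicit generalized Appell function
\begin{equation*}
\Psi=\sum_{u\in\Z^{p-1}}\frac{q^{\cQ(u)+l_0(u)}y^{l_1(u)}}{\prod_{i=2}^p\big(1-y^{2(R_{i-1}+R_i)}q^{l_i(u)}\big)}.
\end{equation*}
In this sum $\cQ$ is rational and positive definite, the $l_i$ are rational affine functions, and $l_2,\dots,l_p$ are integer-valued with independent linear parts.

We multiply Manschot's identity by $\theta_j:=\sum_{m\equiv j\,(R)}q^{m^2/2R}$ and sum over $j$. Put $\vartheta_3(\tau,z):=\sum_mq^{m^2/2}e(mz)$. Splitting $\Z^R$ according to the sum of the coordinates shows that the left-hand side becomes
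\begin{equation*}
\mathcal Z\cdot\eta^{-R}\prod_{i=1}^R\vartheta_3(\tau,(R+1-2i)z).
\end{equation*}
By \eqref{equation:Kronecker}, $\mathcal Z$ is therefore a finite sum of the constant terms in $x_2,\dots,x_p$, taken for $0<\im x_i<\im\tau$, of the functions
\begin{multline*}
\frac{\eta^R\,\theta_j\prod_{i=1}^p\mathcal H_{R_i}}{\prod_{i=1}^R\vartheta_3(\tau,(R+1-2i)z)}\prod_{i=2}^p\mathsf K\big(x_i,2(R_{i-1}+R_i)z\big)\\
\times\sum_{u\in\Z^{p-1}}q^{\cQ(u)+l_0(u)}e\Big(l_1(u)z-\sum_{i=2}^pl_i(u)x_i\Big).
\end{multline*}

The function $\vartheta(\tau,2z)/\vartheta_3(\tau,z)$ is holomorphic, and $\vartheta_3(\tau,0)\ne0$. After completing the square in $u$, each of these functions is therefore a monomial times a meromorphic Jacobi form in $(z,x_2,\dots,x_p)$. Its weight is
\begin{equation*}
k=\tfrac12-p+(p-1)+\tfrac12(p-1)=\tfrac12(p-2).
\end{equation*}
On the subspace $z=0$ only the last sum contributes to the index, and its contribution is positive definite. Hence $r\ge p-1$ and $\kappa\le-\frac12$. Theorem \ref{theorem:main} now applies to every coefficient in every chamber.
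\end{proof}

\end{document}
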